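\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\DL}{{}^\lambda\!\Delta}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D_\alpha}

\title{A short proof of the Aguilar--Balslev--Combes theorem\\
for a domain with asymptotically cylindrical end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kalvin's theorem on complex scaling for the
Dirichlet Laplacian in a domain whose end approaches a cylinder
arbitrarily slowly. The resolvent of the deformed operator at the point
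$-1$ is obtained from the Lax--Milgram lemma. One energy identity shows
that it differs by a compact operator from the explicit resolvent on a
straight semi-cylinder, and this determines the essential spectrum.
Neither a priori estimates in $H^2$ nor the theory of analytic families
of unbounded operators is needed.
\end{abstract}

\section{Introduction}

Let $\Delta$ be the Dirichlet Laplacian in a smooth domain
$\cG\subset\mathbb R^{n+1}$ with one end. The end is the image of a
semi-cylinder under a diffeomorphism that is analytic in the axial
variable and whose Jacobian matrix tends to the identity, at no
prescribed rate. Kalvin~\cite{K1} proved that the theory of Aguilar,
Balslev and Combes~\cite{AC,BC}, in the form given to it by
Hunziker~\cite{H}, holds in this geometry. Complex scaling turns $\Delta$
into operators $\DL$ whose essential spectrum is a union of rays. Their
discrete eigenvalues are the poles of the continued resolvent matrix
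elements of $\Delta$, and $\Delta$ has no singular continuous spectrum.
We prove the same theorem by a shorter and more elementary argument.

Most of the work in~\cite{K1} goes into two steps. The essential
spectrum is found by Peetre's lemma. This takes local and global
estimates in $H^2$, an estimate with a parameter on the cross-section, a
further estimate for the adjoint, and a singular sequence. The
analyticity of the resolvent in $\lambda$ comes from Kato's theory, by
way of an auxiliary m-sectorial operator, a relative bound, and another
estimate in $H^2$, uniform in $\lambda$. The later papers~\cite{K2,K3}
carry out the second step with analytic families of sectorial forms. For
the first step they still rely on the theory of elliptic boundary value
problems.

Here both steps are reduced to properties of the bounded operator
$K_\lambda=(\DL+1)^{-1}$. If the equation $(\DL+1)u=F$ is multiplied by
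the complex Jacobian determinant of the scaling, its form has no first
order term and is coercive. So $K_\lambda$ exists and is analytic in
$\lambda$. Testing the equation with a slowly varying cutoff then shows
that $K_\lambda$ is a compact perturbation of an operator diagonalized
by separation of variables. This gives both inclusions for the essential
spectrum at once, and no derivative of a coefficient occurs in the
argument. Elliptic regularity is used once, in its local and qualitative
form, to check that our operator is the closure considered
in~\cite{K1}. We also shorten the proof that the scaled analytic vectors
are dense, by approximating step functions with the error function.

The ingredients have the following precedents. Forms were brought into
complex scaling by Simon~\cite{S}, and the Lax--Milgram lemma is a
familiar tool for scaled equations; see for instance~\cite[Section
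3]{Helm}. Compactness of resolvent differences for divergence form
operators with complex coefficients was studied by Ouhabaz and
Stollmann~\cite{OS} and by Georgescu and Gol\'enia~\cite{GG}. As
in~\cite{GG}, we derive it from a bound in $H^1$ and uniform smallness
at infinity. For selfadjoint waveguides see~\cite{KT}. We use no result
of these papers. The cutoff argument identifying the closure is the one
in~\cite[Section 4]{K3}. The error function is what Hunziker's Gaussian
smoothing~\cite{H} produces from a step function. The concluding
continuation argument is the classical one, as in~\cite{K1}.

Section~\ref{s2} contains the hypotheses and the theorem. We construct
$K_\lambda$ in Section~\ref{s3} and compare it with its model in
Section~\ref{s4}. Section~\ref{s5} deals with analytic vectors, and
Section~\ref{s6} finishes the proof.

\section{Statement and discussion of results}\label{s2}

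We keep the setting of~\cite{K1}. Let $\Omega\subset\mathbb R^n$,
$n\geq1$, be a closed bounded simply connected domain, and put
$\Pi_T=(T,\infty)\times\Omega$. Let $\cG\subset\mathbb R^{n+1}$ be a
closed domain with smooth boundary. Its end $\cC$, the part where the
first Cartesian coordinate is positive, is the image of $\Pi_0$ under a
diffeomorphism $(x,y)\mapsto\varkappa(x,y)$. We write
$\cC_T=\varkappa(\Pi_T)$. The domain has no other end, that is, the sets
$\cG\setminus\cC_T$ are bounded. For some $\alpha\in(0,\pi/4)$ we assume:
\begin{enumerate}
\item[\it i.] $x\mapsto\varkappa(x,\cdot)\in C^\infty(\Omega,\mathbb
C^{n+1})$ extends analytically to $\mathbb S_\alpha=\{z:|\arg
z|<\alpha\}$;
\item[\it ii.] the Jacobian matrix $\varkappa'(z,\cdot)$ converges to the
identity in $C^\infty(\Omega)$, uniformly as $z\to\infty$ in $\mathbb
S_\alpha$.
\end{enumerate}

A scaling function is a smooth function $v$ such that, for some
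$\widetilde R>R$,
\begin{equation}\label{v}
v(x)=0\ \text{ for }x\leq R,\qquad 0\leq v'\leq1,\qquad
v'(x)=1\ \text{ for }x\geq\widetilde R.
\end{equation}
Here $R>0$ is sufficiently large. How large depends only on $\varkappa$
and $\alpha$, and is specified in Section~\ref{s3}. For $\lambda$ in the
disc $\cD=\{|\lambda|<\sin\alpha\}$ put $z_\lambda(x)=x+\lambda v(x)$,
and define $\vartheta_\lambda:\cG\to\mathbb C^{n+1}$ by
\[
\vartheta_\lambda(\varkappa(x,y))=\varkappa(z_\lambda(x),y)\ \text{ on
}\cC,\qquad \vartheta_\lambda=\mathrm{id}\ \text{ on }\cG\setminus\cC.
\]
The deformed Laplacian is the Laplace--Beltrami expression of the complex
symmetric matrix $\mathsf
h_\lambda=(\vartheta_\lambda')^\top\vartheta_\lambda'$:
\begin{equation}\label{op}
\DL=-\rho_\lambda^{-1}\nabla\cdot A_\lambda\nabla,\qquad
\rho_\lambda=\det\vartheta_\lambda'=(\det\mathsf h_\lambda)^{1/2},\qquad
A_\lambda=\rho_\lambda\mathsf h_\lambda^{-1}.
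\end{equation}
It acts on the set $C_0^\infty(\cG)$ of compactly supported functions
that are smooth up to $\partial\cG$ and vanish there. The same symbol
denotes its closure in $L^2(\cG)$, and $\Delta={}^0\!\Delta$. A point
$\mu$ belongs to the essential spectrum $\sigma_{ess}(\DL)$ if $\DL-\mu$,
as a map from its domain to $L^2(\cG)$, is not Fredholm. The discrete
spectrum $\sigma_d(\DL)$ consists of the isolated eigenvalues of finite
algebraic multiplicity.

Let $\mathscr E$ be the set of entire functions $z\mapsto f(z,\cdot)\in
C^\infty(\Omega)$ such that $\|f(z,\cdot)\|_{L^2(\Omega)}=O((\Re
z)^{-N})$ as $\Re z\to+\infty$ in the sector $|\Im z|\leq(1-\epsilon)\Re
z$, for all $N$ and all $\epsilon>0$. The space $\cA$ of partial analytic
vectors consists of those $F\in L^2(\cG)$ for which $F\circ\varkappa$ is
the restriction to $\Pi_0$ of some $f\in\mathscr E$. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of
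$L^2(\cG)$. The thresholds $\nu_1<\nu_2<\dots$ are the distinct
eigenvalues of the Dirichlet Laplacian $\Delta_\Omega$ in $\Omega$.

\begin{theorem}[Kalvin {\cite[Theorem 2.1]{K1}}]\label{T}
Assume {\it i} and {\it ii}, let $v$ satisfy~\eqref{v}, and let
$\lambda\in\cD$.
\begin{enumerate}
\item The set $\sigma(\DL)$ is the same for all scaling functions $v$.
\item The essential spectrum of $\DL$ is the union of rays
\[
\Sigma_\lambda=\{\nu_j+(1+\lambda)^{-2}\tau^2:\ j\in\mathbb N,\
\tau\geq0\}.
\]
\item $\sigma(\DL)=\sigma_{ess}(\DL)\cup\sigma_d(\DL)$.
\item When $\lambda$ moves continuously in $\cD$, a point of
$\sigma_d(\DL)$ stays in $\sigma_d(\DL)$ for as long as it stays outside
$\sigma_{ess}(\DL)$.
\item For $F,G\in\cA$ the function $((\Delta-\mu)^{-1}F,G)$ of
$\mu\in\mathbb C\setminus[0,\infty)$ continues meromorphically to $\mathbb
C\setminus\sigma_{ess}(\DL)$. The points that are poles of the
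continuation for some $F,G\in\cA$ are exactly the points of
$\sigma_d(\DL)$.
\item Let $\Im\lambda\neq0$. A real number that is not a threshold is an
eigenvalue of $\Delta$ if and only if it lies in $\sigma_d(\DL)$.
\item The singular continuous spectrum of $\Delta$ is empty.
\end{enumerate}
\end{theorem}

The ray that starts at $\nu_j$ has the direction $-2\arg(1+\lambda)$. For
non-real $\lambda$ the continuation in assertion~5 crosses the positive
semi-axis. It coincides with the original function for $\Re\mu<0$ and in
the half-plane $\Im\lambda\,\Im\mu>0$. Its non-real poles are the
resonances of $\Delta$. By assertions 2, 3 and 6, the eigenvalues of
$\Delta$ have no finite accumulation point other than the thresholds.

\section{Complex scaling}\label{s3}

In this section we bound the coefficients in~\eqref{op} and invert
$\DL+1$. Since $\sin\alpha<2^{-1/2}$, every $s$ in the disc $1+\cD$
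satisfies
\begin{equation}\label{disc}
|\arg s|<\alpha,\qquad \tfrac14<\Re s^{\pm1}\leq|s^{\pm1}|<4,
\end{equation}
and the second chain of inequalities holds on the closed disc as well.
From $0\leq v'\leq1$ we get
\begin{equation}\label{chord}
z_\lambda'(x)\in1+\cD,\qquad
\frac{z_\lambda(x)-z_\lambda(a)}{x-a}\in1+\cD\quad(x\neq a).
\end{equation}
Taking $a=0$, we see that $z_\lambda(x)\in\mathbb S_\alpha$ and $\Re
z_\lambda(x)\geq x/4$ for $x>0$. In particular $\vartheta_\lambda$ is well
defined.

Outside $\cC_R$ the matrix $\vartheta_\lambda'$ is the identity. At a
point $\varkappa(x,y)\in\cC_R$ it equals
\begin{equation}\label{J}
J_\lambda(x,y)\,\varkappa'(x,y)^{-1},\qquad\text{where}\quad
J_\lambda(x,y)=\varkappa'(z_\lambda(x),y)\diag\{z_\lambda'(x),\Id\}.
\end{equation}
By {\it ii}, its distance from $\diag\{s,\Id\}$, $s=z_\lambda'(x)$, tends
to zero as $R\to\infty$, uniformly in $x>R$, $y$, $\lambda$ and $v$. For
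this diagonal matrix the formulas~\eqref{op} give $\rho=s$ and
$A=\diag\{s^{-1},s\Id\}$. Hence~\eqref{disc} shows that for all large $R$
\begin{equation}\label{coef}
\Re\rho_\lambda\geq\tfrac14,\qquad
\Re(A_\lambda\xi\cdot\bar\xi)\geq\tfrac14|\xi|^2,\qquad
|\rho_\lambda|\leq4,\qquad|A_\lambda\xi|\leq4|\xi|
\end{equation}
everywhere in $\cG$, for all $\xi\in\mathbb C^{n+1}$, $\lambda\in\cD$ and
$v$. This is our only requirement on $R$.

Let $H^1_0(\cG)$ be the usual Sobolev space on the interior of $\cG$, with
the norm $\|u\|_1=(\|\nabla u\|^2+\|u\|^2)^{1/2}$. By~\eqref{coef} the form
\[
q_\lambda(u,w)=\int_\cG\bigl(A_\lambda\nabla u\cdot\nabla\bar
w+\rho_\lambda u\bar w\bigr)
\]
is bounded on $H^1_0(\cG)$, and $\Re q_\lambda(u,u)\geq\frac14\|u\|_1^2$.
By the Lax--Milgram lemma it defines an isomorphism $L_\lambda$ of
$H^1_0(\cG)$ onto its antidual, with $\|L_\lambda^{-1}\|\leq4$. For $F\in
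L^2(\cG)$ put $K_\lambda F=L_\lambda^{-1}(\rho_\lambda F)$. Thus
\begin{equation}\label{K}
q_\lambda(K_\lambda F,w)=(\rho_\lambda F,w)\quad\text{for all }w\in
H^1_0(\cG),\qquad\|K_\lambda F\|_1\leq16\|F\|.
\end{equation}

\begin{proposition}\label{P1}
\begin{enumerate}
\item The bounded operator $K_\lambda$ in $L^2(\cG)$ depends analytically
on $\lambda\in\cD$.
\item The operator~\eqref{op} on $C_0^\infty(\cG)$ is closable, and its
closure satisfies $(\DL+1)^{-1}=K_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it 1.} The coefficients $\rho_\lambda$ and $A_\lambda$ are uniformly
bounded, and analytic in $\lambda$ at each point of $\cG$. By Cauchy's
estimates their Taylor series converge in the supremum norm. So
$L_\lambda$, $L_\lambda^{-1}$ and $K_\lambda$ are analytic in the operator
norm.

{\it 2.} The operator $K_\lambda$ is injective, and integration by parts
gives $K_\lambda(\DL+1)u=u$ for $u\in C_0^\infty(\cG)$. It is therefore
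enough to show that $(\DL+1)C_0^\infty(\cG)$ is dense in $L^2(\cG)$: the
closure of the graph of $\DL+1$ is then $\{(K_\lambda F,F):F\in
L^2(\cG)\}$.

Let $F\in C_0^\infty(\cG)$ and $u=K_\lambda F$. An $H^1_0$ solution of a
strongly elliptic equation is smooth up to the boundary if the
coefficients, the right-hand side and the boundary are
smooth~\cite[Theorems 4.16 and 4.18]{M}. So $u$ is smooth and vanishes on
$\partial\cG$. Take a smooth $\psi$ equal to $1$ on $(-\infty,0]$ and to
$0$ on $[1,\infty)$. Put $\psi_T=\psi(x-T)$ on $\cC$ and $\psi_T=1$
elsewhere. For large $T$ we have $\psi_Tu\in C_0^\infty(\cG)$ and
\[
(\DL+1)\psi_Tu-F=-\rho_\lambda^{-1}\bigl(2A_\lambda\nabla\psi_T\cdot\nabla
u+u\,\nabla\cdot A_\lambda\nabla\psi_T\bigr).
\]
The coefficients of $u$ and $\nabla u$ on the right vanish outside
$\cC_T$, and they stay bounded as $T\to\infty$. Indeed, for large $x$ we
have $z_\lambda''(x)=0$, and the first derivatives of $\varkappa'$ at
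$(x,y)$ and $(z_\lambda(x),y)$ are bounded by {\it ii} and Cauchy's
estimate. The latter applies because $x$ and $z_\lambda(x)$ lie in
$R+\mathbb S_\alpha$, by~\eqref{chord}. Since $u\in H^1_0(\cG)$, the
right-hand side tends to zero in $L^2(\cG)$.
\end{proof}

In particular, $\Delta$ is the nonnegative selfadjoint operator of the
Dirichlet form. For every $\lambda$ the operator $K_\lambda$ maps
$L^2(\cG)$ bijectively onto the domain of $\DL$, and
\begin{equation}\label{red}
(\DL-\mu)K_\lambda=I-(\mu+1)K_\lambda.
\end{equation}
So $\DL-\mu$ is Fredholm, or invertible, exactly when $I-(\mu+1)K_\lambda$
is.

\section{Localization of the essential spectrum}\label{s4}

In this section $\lambda\in\cD$ is fixed and $s=1+\lambda$.

\begin{proposition}\label{P2}
\begin{enumerate}
\item $\sigma_{ess}(\DL)=\Sigma_\lambda$.
\item The set $\mathbb C\setminus\Sigma_\lambda$ is open and connected. The
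resolvent $(\DL-\mu)^{-1}$ is meromorphic there, and its set of poles is
$\sigma(\DL)\setminus\Sigma_\lambda=\sigma_d(\DL)$.
\end{enumerate}
\end{proposition}

The proof rests on a comparison with the straight semi-cylinder. We
identify $\cC_R$ with $\Pi_R$ by means of $\varkappa$. Since $\varkappa'$
and its inverse are bounded on $\Pi_R$, this replaces the $L^2$ and $H^1$
norms by equivalent ones. In this section integrals and gradients are
taken in the variables $(x,y)\in\Pi_R$. By~\eqref{J} and~\eqref{K}, the
function $u=K_\lambda F$ satisfies
\begin{equation}\label{eqB}
\int\bigl(B\nabla u\cdot\nabla\bar w+b\,(u-F)\bar w\bigr)=0,\qquad w\in
H^1_0(\Pi_R),
\end{equation}
where $b=\det J_\lambda$ and $B=b\,(J_\lambda^\top J_\lambda)^{-1}$. Put
$B_\infty=\diag\{s^{-1},s\Id\}$. By {\it ii} and~\eqref{v},
\[
\varepsilon(T)=\sup_{\Pi_T}\bigl(|B-B_\infty|+|b-s|\bigr)\to0\quad\text{as
}T\to\infty.
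\]
By~\eqref{disc} and the Lax--Milgram lemma there is a unique $u_\infty\in
H^1_0(\Pi_R)$ with
\begin{equation}\label{eqinf}
\int\bigl(B_\infty\nabla u_\infty\cdot\nabla\bar w+s\,(u_\infty-F)\bar
w\bigr)=0,\qquad w\in H^1_0(\Pi_R).
\end{equation}
Extending $u_\infty$ by zero, we obtain a bounded operator
$K_\infty:F\mapsto u_\infty$ from $L^2(\cG)$ to $H^1_0(\cG)$.

\begin{lemma}\label{L}
The operator $K_\lambda-K_\infty$ is compact in $L^2(\cG)$.
\end{lemma}

\begin{proof}
Let $\|F\|\leq1$, $u=K_\lambda F$ and $r=u-K_\infty F$. Then
$\|u\|_1+\|r\|_1\leq C$; here and below $C$ is independent of $F$ and $T$.
Subtracting~\eqref{eqinf} from~\eqref{eqB} gives
\[
\int\bigl(B_\infty\nabla r\cdot\nabla\bar w+s\,r\bar w\bigr)
=\int\bigl((B_\infty-B)\nabla u\cdot\nabla\bar w+(s-b)(u-F)\bar w\bigr).
\]
For $T\geq R+1$ let $\chi(x)$ be $0$ for $x\leq T$, $1$ for $x\geq2T$, and
linear in between. Take $w=\chi r\in H^1_0(\Pi_R)$. The modulus of the
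right-hand side is at most $C\varepsilon(T)$. The left-hand side equals
\[
\int\chi\bigl(B_\infty\nabla r\cdot\nabla\bar r+s|r|^2\bigr)
+s^{-1}\int\chi'\,(\partial_xr)\,\bar r,
\]
and by~\eqref{disc} its real part is at least $\frac14\int\chi|r|^2-C/T$.
Therefore
\[
\int_{\Pi_{2T}}|r|^2\leq C\bigl(\varepsilon(T)+1/T\bigr).
\]
So $K_\lambda-K_\infty$ is the norm limit, as $T\to\infty$, of the
operators $\mathbf 1_{\cG\setminus\cC_{2T}}(K_\lambda-K_\infty)$. These are
compact by Rellich's theorem, because $K_\lambda-K_\infty$ is bounded from
$L^2(\cG)$ to $H^1_0(\cG)$ and the set $\cG\setminus\cC_{2T}$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
{\it 1.} A compact perturbation does not affect the Fredholm property.
By~\eqref{red} and Lemma~\ref{L}, $\DL-\mu$ is thus Fredholm if and only
if $I-(\mu+1)K_\infty$ is. The latter operator is the identity on
$L^2(\cG\setminus\cC_R)$. On $L^2(\Pi_R)$, expand in eigenfunctions of
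$\Delta_\Omega$ and take the sine transform in $x-R$, with dual variable
$\tau\geq0$. By~\eqref{eqinf} this turns $K_\infty$ into multiplication by
$(e_j(\tau)+1)^{-1}$, where $e_j(\tau)=\nu_j+s^{-2}\tau^2$. It turns
$I-(\mu+1)K_\infty$ into multiplication by
\[
\frac{e_j(\tau)-\mu}{e_j(\tau)+1}.
\]
The values $e_j(\tau)$ fill $\Sigma_\lambda$, and this set is closed
because $\Re e_j(\tau)\geq\nu_j\to\infty$. If $\mu\notin\Sigma_\lambda$,
the reciprocals $1+(\mu+1)/(e_j(\tau)-\mu)$ are uniformly bounded, so the
operator is invertible. If $\mu\in\Sigma_\lambda$, one of the continuous
multipliers has a zero, and none has more than one. The operator is then
injective but not bounded below, so its range is not closed.

{\it 2.} Start at a point outside $\Sigma_\lambda$ and move in the
direction $-s^{-2}$, opposite to that of the rays. The path never meets
$\Sigma_\lambda$, and since $\Re s^{-2}>0$ it reaches the half-plane
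$\Re\mu<0$, which is disjoint from $\Sigma_\lambda$. Hence $\mathbb
C\setminus\Sigma_\lambda$ is connected.

We use the analytic Fredholm theorem~\cite[Theorem C.8]{DZ}: if an
analytic family of Fredholm operators on a connected open set is
invertible at one point, then its inverse is meromorphic, with principal
parts of finite rank. The family $I-(\mu+1)K_\lambda$ is Fredholm on
$\mathbb C\setminus\Sigma_\lambda$ and equals $I$ at $\mu=-1$. So
\begin{equation}\label{res}
(\DL-\mu)^{-1}=K_\lambda\bigl(I-(\mu+1)K_\lambda\bigr)^{-1}
\end{equation}
is meromorphic on this set. A resolvent is unbounded near an isolated
point of the spectrum, so the poles are exactly the points of
$\sigma(\DL)\setminus\Sigma_\lambda$. Their Riesz projections have finite
rank, so they lie in $\sigma_d(\DL)$. Conversely, no point of
$\Sigma_\lambda$ is isolated in the spectrum.
\end{proof}

\section{Partial analytic vectors}\label{s5}

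Let $F\in\cA$ correspond to $f\in\mathscr E$. The scaled vector
$F_\lambda=F\circ\vartheta_\lambda$ is defined to be $F$ on
$\cG\setminus\cC$ and $f(z_\lambda(x),y)$ at the point
$\varkappa(x,y)\in\cC$.

\begin{proposition}\label{P3}
\begin{enumerate}
\item For $F\in\cA$ the map $\lambda\mapsto F_\lambda\in L^2(\cG)$ is
analytic in $\cD$.
\item For each $\lambda\in\cD$ the space $\{F_\lambda:F\in\cA\}$ is dense
in $L^2(\cG)$. In particular, $\cA$ is dense.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it 1.} Since $f$ is entire, the truncations $\mathbf
1_{\cG\setminus\cC_T}F_\lambda$ are analytic in $\lambda$. We have $|\arg
z_\lambda(x)|<\alpha<\pi/4$ and $\Re z_\lambda(x)\geq x/4$, so
$\|f(z_\lambda(x),\cdot)\|_{L^2(\Omega)}\leq C/(1+x)$ with $C$ independent
of $\lambda$. Hence the truncations converge to $F_\lambda$ in $L^2(\cG)$,
uniformly in $\lambda$.

{\it 2.} The entire function
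$\Phi(\omega)=\pi^{-1/2}\int_0^\infty e^{-(\omega+t)^2}dt$ satisfies
\begin{equation}\label{erf}
\Phi(\omega)+\Phi(-\omega)=1,\qquad|\Phi(\omega)|\leq
e^{-\Re(\omega^2)}\ \text{ for }\Re\omega\geq0.
\end{equation}
Fix $a>0$ and $\phi\in C^\infty(\Omega)$. By~\eqref{erf} the functions
$f_k(z,y)=\Phi\bigl(k(z-z_\lambda(a))\bigr)\phi(y)$, $k\in\mathbb N$, belong
to $\mathscr E$. For $\omega=k(z_\lambda(x)-z_\lambda(a))$, \eqref{disc}
and~\eqref{chord} show that $\Re\omega$ has the sign of $x-a$ and that
$\Re(\omega^2)\geq ck^2(x-a)^2$, where $c=(\cos2\alpha)/16$.
So~\eqref{erf} gives
\[
\bigl|f_k(z_\lambda(x),y)-\mathbf 1_{(0,a)}(x)\phi(y)\bigr|\leq
e^{-ck^2(x-a)^2}|\phi(y)|,\qquad(x,y)\in\Pi_0.
\]
By dominated convergence, $\mathbf 1_{(0,a)}(x)\phi(y)$ lies in the closure
of our space. Such products span a dense subspace of $L^2(\cC)$. The space
also contains $L^2(\cG\setminus\cC)$, which corresponds to $f=0$.
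\end{proof}

\section{Meromorphic continuation of the resolvent matrix elements}\label{s6}

For $F,G\in\cA$ and $\lambda\in\cD$ put
\[
m_\lambda(\mu)=\bigl(\rho_\lambda(\DL-\mu)^{-1}F_\lambda,G_{\bar\lambda}\bigr).
\]
By Proposition~\ref{P2} this function is meromorphic in $\mathbb
C\setminus\Sigma_\lambda$. We claim that
\begin{equation}\label{id}
m_\lambda(\mu)=\bigl((\Delta-\mu)^{-1}F,G\bigr)\qquad\text{for }
|\mu+1|<1/16.
\end{equation}
For such $\mu$, \eqref{K} and~\eqref{res} give
$(\DL-\mu)^{-1}=\sum_{k\geq0}(\mu+1)^kK_\lambda^{k+1}$, with convergence
uniform in $\lambda$. By Propositions~\ref{P1} and~\ref{P3},
$m_\lambda(\mu)$ is therefore analytic in $\lambda\in\cD$, and it suffices
to prove~\eqref{id} for real $\lambda$. In that case $\vartheta_\lambda$ is
a diffeomorphism of $\cG$ whose Jacobian matrix is bounded and has a
bounded inverse. So $Uu=u\circ\vartheta_\lambda$ is an automorphism of
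$L^2(\cG)$ and of $H^1_0(\cG)$, and a change of variables gives
\[
(\rho_\lambda Uu,Uw)=(u,w),\qquad q_\lambda(Uu,Uw)=q_0(u,w).
\]
By~\eqref{K} we get $K_\lambda U=UK_0$. Hence
$m_\lambda(\mu)=(\rho_\lambda U(\Delta-\mu)^{-1}F,UG)$, which
proves~\eqref{id}.

\begin{proof}[Proof of Theorem~\ref{T}]
Assertions {\it 2} and {\it 3} are contained in Proposition~\ref{P2}.

{\it 5.} By~\eqref{id} the required continuation is $m_\lambda$, and its
poles lie in $\sigma_d(\DL)$. Conversely, the resolvent has a pole at each
$\mu_0\in\sigma_d(\DL)$. Let $Q\neq0$ be the leading Laurent coefficient.
Then $\rho_\lambda Q\neq0$, so Proposition~\ref{P3} provides $F,G\in\cA$
with $(\rho_\lambda QF_\lambda,G_{\bar\lambda})\neq0$. For these vectors
$\mu_0$ is a pole of $m_\lambda$.

{\it 1.} Neither the connected set $\mathbb C\setminus\Sigma_\lambda$ nor
the right-hand side of~\eqref{id} depends on $v$. So the functions
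$m_\lambda$ do not depend on $v$, and by {\it 5} neither does
$\sigma_d(\DL)$. Now apply {\it 2} and {\it 3}.

{\it 4.} Let $\mu_0\notin\Sigma_{\lambda_0}$. Choose a bounded connected
open set $W$ that contains $-1$ and $\mu_0$ and whose closure misses
$\Sigma_{\lambda_0}$. Only the finitely many rays with
$\nu_j\leq\sup_W\Re\mu$ can ever meet $W$, and they move continuously with
$\lambda$. So $W$ misses $\Sigma_\lambda$ for $\lambda$ near $\lambda_0$,
and then $m_\lambda=m_{\lambda_0}$ in $W$ by~\eqref{id}. By {\it 5}, the
property $\mu_0\in\sigma_d(\DL)$ is thus locally constant on
$\{\lambda\in\cD:\mu_0\notin\Sigma_\lambda\}$. Hence it is constant along
any path in this set.

{\it 6.} Let $\Im\lambda>0$; for $\Im\lambda<0$ exchange the upper and
lower half-planes. The set $\Sigma_\lambda$ meets the closed upper
half-plane only at the thresholds, so~\eqref{id} extends to $\Im\mu>0$.
Let $\mu_0$ be real and not a threshold, and let $\mathsf P$ be the
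orthogonal projection onto $\ker(\Delta-\mu_0)$. The spectral theorem gives
\[
\lim_{\epsilon\downarrow0}\,(-i\epsilon)\,m_\lambda(\mu_0+i\epsilon)=(\mathsf
PF,G).
\]
Since $m_\lambda$ is meromorphic at $\mu_0$, it has a pole there if and
only if this limit is nonzero. By {\it 5} and the density of $\cA$, we
conclude that $\mu_0\in\sigma_d(\DL)$ if and only if $\mathsf P\neq0$.

{\it 7.} Fix $\lambda$ with $\Im\lambda>0$, and let $G=F\in\cA$. The set
$N=\mathbb R\cap\sigma(\DL)$ is closed and countable, and $m_\lambda$ is
analytic near $\mathbb R\setminus N$. By Stone's formula, the spectral
measure of $\Delta$ associated with $F$ has the density $\pi^{-1}\Im
m_\lambda$ on $\mathbb R\setminus N$. On the countable set $N$ it is a sum
of point masses. So the singular continuous subspace of $\Delta$ is
orthogonal to the dense set $\cA$, and is therefore zero.
\end{proof}

\end{document}
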